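\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\po}{\mathbb{P}_0}
\newcommand{\pn}{\mathbb{P}_{\neq}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
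\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the transition threshold]{A Short Proof of the Transition
Threshold for Strictly Monotone Shear Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beekie and He showed that a spectrally stable, strictly monotone shear flow in the 2D
Navier-Stokes equations on $\TT\times\R$ withstands $H^s$ perturbations, $s\ge2$, of size
$\epsilon\nu^{1/3}$ up to time $c_*\nu^{-1}$, with enhanced dissipation and inviscid
damping. We give a short proof that includes the linear theory. A single maximal function
in time controls the damping, the dissipation and the echoes, and the Orr-Sommerfeld
equation is handled by a differential identity in frequency.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

We work on $\TT\times\R$ with the Navier-Stokes system
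\begin{equation}\label{nse}
\p_t\mathbf v+\mathbf v\cdot\nabla\mathbf v+\nabla\Pi=\nu\Delta\mathbf v,\qquad
\nabla\cdot\mathbf v=0,
\end{equation}
at small viscosity $\nu>0$. A profile $b(y)$ generates the shear solution $(b(t,y),0)$,
where $b(t,\cdot)=e^{\nu t\p_y^2}b$. Write $\mathbf v=(b(t,y),0)+u$ and
$\omega=\p_xu^2-\p_yu^1$. Let $\po$ be the average in $x$, and let
$f_{\neq}=\pn f=f-\po f$. Then
\begin{equation}\label{vort}
\begin{cases}
\p_t\omega+b\,\p_x\omega-(\p_y^2b)u^2-\nu\Delta\omega+u\cdot\nabla\omega=0,\\
u=(\po u^1,0)+(-\p_y,\p_x)\Delta^{-1}\omega_{\neq},\qquad \po\omega=-\p_y\po u^1,\\
(\p_t-\nu\p_y^2)\po u^1=-\p_y\po(u^1_{\neq}u^2_{\neq}),
\end{cases}
\end{equation}
with initial data $(u_{\rm in},\omega_{\rm in})$.

\subsection{Statement and Discussion of the Theorem}

The transition threshold problem asks how small the data must be, as a power of $\nu$, for
the solution to stay near the shear; see the survey \cite{BGM19}. For the Couette flow
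$b(y)=y$, the following sizes are known to suffice.
\begin{itemize}
\item \cite{BMV16}: $\epsilon$, in a Gevrey class.
\item \cite{BVW18}: $\epsilon\nu^{1/2}$, in Sobolev spaces, also for shears near Couette.
\item \cite{MZ22}: $\epsilon\nu^{1/3}$, in $H^s$ with $s\ge40$.
\item \cite{WZ23}: $\epsilon\nu^{1/3}$, in $H^s$ with $s\ge2$.
\end{itemize}
For other monotone shears the nonlocal term $(\p_y^2b)u^2$ is not small, and a spectral
hypothesis is needed. The inviscid problem is treated in \cite{IJ23,MZ24} and the linear
viscous problem in \cite{GNRS20,J23,CWZ23}. The exponent $1/2$ is obtained in \cite{LZ23}
at low regularity, and in \cite{LSZ26} for a channel with no-slip walls. Beekie and He
\cite{BH} reached the exponent $1/3$, and theirs is the theorem we reprove.

\begin{assump}\label{assum}
The profile $b$ has the following properties.
\begin{itemize}
\item $b''\in C_c^\infty(\R)$, and $\sigma_0\le b'\le1/\sigma_0$ for some
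$\sigma_0\in(0,1)$.
\item For each $k\in\Z\setminus\{0\}$, the operator $L_k=b-b''(\p_y^2-k^2)^{-1}$ has no
eigenvalue: if $c\in\mathbb C$, $f\in L^2(\R)$ and $L_kf=cf$, then $f=0$.
\end{itemize}
\end{assump}

\begin{theorem}\label{main}
Let $b$ satisfy Assumption \ref{assum}. There are $\nu_0,c_*,\delta\in(0,1)$, depending
only on $b$, and for each $s\ge2$ there is $\epsilon_0\in(0,1)$, with the following
property. If $\nu\in(0,\nu_0)$, $\epsilon\in(0,\epsilon_0)$ and
\[
\|\omega_{\rm in}\|_{H^s(\TT\times\R)}+\|\po u^1_{\rm in}\|_{L^2(\R)}\le\epsilon\nu^{1/3},
\]
then the solution of \eqref{vort} obeys these bounds for $0\le t\le c_*\nu^{-1}$, with
constants depending only on $b$ and $s$.
\begin{enumerate}
\item Stability:
\[
\|\omega(t,x+tb(t,y),y)\|_{H^s}+\|\po u^1(t)\|_{L^2}\lesssim\epsilon\nu^{1/3}.
\]
\item Enhanced dissipation:
\[
\big\|e^{\delta\nu^{1/3}|\p_x|^{2/3}t}\,\pn\omega(t,x+tb(t,y),y)\big\|_{H^s}
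\lesssim\epsilon\nu^{1/3}.
\]
\item Inviscid damping:
\[
\|\pn u(t,x+tb(t,y),y)\|_{L^2_t([0,c_*\nu^{-1}];H^s)}\lesssim\epsilon\nu^{1/3}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{BH}. The hypotheses there imply Assumption \ref{assum}; they
also include a Gevrey bound on $b''$, which we do not use. The smallness condition in
\cite{BH} is stated for fixed $s$ with an implicit constant, into which the dependence of
$\epsilon_0$ on $s$ can be absorbed.
\end{remark}

\subsection{Outline and Main Ideas}

The proof in \cite{BH} splits the solution into a linear and an auxiliary profile. The
first is controlled through Jia's analysis of the Orr-Sommerfeld equation \cite{J23}, which
rests on pointwise and Gevrey bounds for generalized Airy kernels. The second is controlled
by an energy built from three ghost multipliers, whose commutators with the transport and
the variable coefficients have to be estimated. Frequency bounds for a Green's function and
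a separate low regularity estimate are also required.

To see what can replace these, take the linearized Couette problem in the moving frame,
\[
\p_t\wh f=-\nu p^2\wh f,\qquad p^2=k^2+(\eta-kt)^2 .
\]
Here $\sup_t|\wh f(t,k,\eta)|$ is square integrable in $(k,\eta)$. This gives inviscid
damping, because $\int k^2p^{-2}\,dt\le\pi$. Together with the dissipation it gives
enhanced dissipation, because $\nu p^2\ge\nu^{1/3}|k|^{2/3}$ outside a time interval of
length $2\nu^{-1/3}|k|^{-2/3}$. It also controls $\wh f$ along the lines $\eta=\ell t$,
where echoes occur. Our proof develops this observation in three parts.

\begin{itemize}
\item \emph{One norm.} We average $|\wh f|^2$ in $\eta$ on the scale $\lb k\rb$ and take
the supremum in time before integrating in frequency. The resulting norm is bounded by the
plain $L^2$ energy identity, even with variable diffusion (Lemma \ref{lem:heat}). For
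$t\ge\nu^{-1/6}$ no ghost multiplier is needed.
\item \emph{One linear estimate, in $L^2$.} In the variable $v=b(y)$, the Fourier transform
turns the Orr-Sommerfeld equation into a first order equation. Integrating it gives both the
uniform bound and the radiation condition that a compactness argument needs (Lemma
\ref{lem:OS}). Sobolev weights, exponential weights and the drift of the shear are then
small perturbations.
\item \emph{A lossy estimate for short times.} For $t\le\nu^{-1/6}$ we can afford to bound
the velocity by the same linear estimate with one derivative fewer. Thus no inviscid damping
multiplier has to be commuted with the transport. One rational multiplier remains, which
gives the rate $\nu^{1/3}|k|^{2/3}$ in this range.
\end{itemize}

Several ideas are borrowed. The coordinates and the freezing of coefficients at $t=0$ follow
\cite{BH}, and the splitting in Section \ref{sec:linproof} is a linear version of the one in
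\cite{IJ23,BH}. The division of time at $\nu^{-1/6}$, the grouping of the nonlinear terms and
the Poisson kernel computation for the echo term are due to Wei and Zhang \cite{WZ23}.
Proving a limiting absorption principle by compactness follows \cite{WZZ19,J23,CWZ23}, and
identity \eqref{ode} is in the spirit of the conjugate operator method \cite{M81,GNRS20}.
Taking the time norm first recalls the spaces of Chemin and Lerner \cite{CL95}. The
multiplier of Lemma \ref{lem:Theta} is a variant of the ghost weights in \cite{Z17,BVW18}.
No result of these papers is used. We rely only on local existence for parabolic equations
and on textbook analysis.

\section{Notation and Coordinates}

\subsection{Coordinates}

Let $z=x-tb(t,y)$ and $v=b(t,y)$. In these variables, denote the functions $\omega$,
$\Delta^{-1}\omega_{\neq}$, $\po u^1$, $\p_yb$, $\p_y^2b$ by $\Omega$, $\Psi$, $U$, $B$,
$\beta$, respectively. Put
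\[
D=\p_v-t\p_z,\qquad \nabla_L=(\p_z,D),\qquad \Delta_B=\p_z^2+(BD)^2 .
\]
Then $\beta=B\p_vB$, $\p_y=BD$ and $\Delta_B\Psi=\Omega_{\neq}$. The operator $\p_t+b\p_x$
becomes $\p_t+\nu\beta D$, so \eqref{vort} gives
\begin{equation}\label{profile}
\cL\Omega=-U\p_z\Omega-V\cdot\nabla_L\Omega,\qquad B\p_vU=-\po\Omega,
\end{equation}
where
\[
\cL=\p_t-\nu(\p_z^2+B^2D^2)-\beta\p_z\Delta_B^{-1}\pn,\qquad
V=(V^z,V^v)=B(-D\Psi,\p_z\Psi).
\]
The velocity $u_{\neq}$ becomes $(V^z,\p_z\Psi)$.

The heat flow preserves the bounds on $b'$ and does not increase any Sobolev norm of $b''$.
Also $\p_tB=\nu B^2\p_v^2B$. Hence $\sigma_0\le B\le1/\sigma_0$, and for
$a\in\{B,B^{-1},B^2,\beta\}$, $a_0=a(0,\cdot)$ and every $n$,
\begin{equation}\label{coef}
\|a(t)\|_{L^\infty}+\|\p_va(t)\|_{H^n}\le C_n,\qquad
\|a(t)-a_0\|_{W^{1,\infty}}\le C\nu t .
\end{equation}
The function $\beta_0$ has compact support. Finally,
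$\omega(t,x+tb(t,y),y)=\Omega(t,x,b(t,y))$. Composition with $b(t,\cdot)$ or its inverse
commutes with multipliers in $x$, and is bounded on $H^s$ uniformly in $t$ by the chain rule
and interpolation. So we may work with $\Omega$ throughout.

\subsection{Notation}

\begin{enumerate}
\item The Fourier transform is unitary, $f_k(v)$ is the $k$th mode in $z$, and
$\lb\cdot\rb=(1+|\cdot|^2)^{1/2}$. Frequencies are written $\bk=(k,\eta)$,
$\bl=(\ell,\xi)$, $\bm=(m,\zeta)$, always with $\bk=\bl+\bm$. Integration in $\bk$ includes
summation in $k$. A symbol and its Fourier multiplier share the same letter.
\item We set
\[
p=p(t,\bk)=|(k,\eta-kt)|,\qquad \lambda_k=\nu^{1/3}|k|^{2/3},\qquad T=\nu^{-1/6}.
\]
On a fixed mode, $\p_z=ik$ and $D=\p_v-ikt$. For $k\ne0$ and $j=\pm1$, the space $H^j_L$ has
norm $\|p^jf\|_{L^2}$.
\item We write $\|\cdot\|$ for the $L^2$ norm in space, and $\|\cdot\|_{q,2}$ for the norm of
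$L^q(I;L^2)$ on the current interval $I=[t_0,t_1]$. The energy class is
$\cE(I)=L^2(I;H^1)\cap H^1(I;H^{-1})\subset C(I;L^2)$.
\item Implicit constants depend only on $b$ in Lemmas \ref{lem:X} and \ref{lem:coef} and in
Section \ref{sec:linear}. Elsewhere they may also depend on $s$.
\end{enumerate}

\section{Bootstrap and the Key Linear Estimate}

Let $P_r(\eta)=r/(\pi(r^2+\eta^2))$ be the Poisson kernel. For a function $g(t,v)$ on mode
$k$, define
\begin{equation}\label{Xdef}
g^\sharp=\sup_{t\in I}\,P_{\lb k\rb}*|\wh g(t)|^2,\qquad
\|g\|_{X_k}^2=\int_\R g^\sharp\,d\eta+\nu\|pg\|_{2,2}^2,
\end{equation}
and
\[
\|F\|_{X_k'}=\sup\Big\{\int_I\!\int_\R|\wh F||\wh h|\,d\eta\,dt:\ \|h\|_{X_k}\le1\Big\}.
\]
For functions of $(t,z,v)$, the norms $X=X(I)$ and $X'$ are the $\ell^2$ sums over $k$. If
$g\in\cE(I)$, then $\sup_t|\wh g|^2\le|\wh g(t_0)|^2+2\int_I|\wh g||\p_t\wh g|\,dt$ is
integrable. Thus $\|g\|_X$ is finite, and by dominated convergence it is continuous in the
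endpoints of $I$.

Given $K\ge1$, call a weight $w(\eta)$ \emph{slow} if $\inf w>0$ and
\begin{equation}\label{slow}
w(\eta)\le(1+|\eta-\eta'|/K)^{s+1}w(\eta')\qquad\text{for all }\eta,\eta'.
\end{equation}

\begin{proposition}[Linear estimate]\label{pro:lin}
There are $\gamma,c_*,\nu_0\in(0,1)$ depending only on $b$, and $K\ge1$ depending on $b$ and
$s$, such that the following holds for $\nu<\nu_0$, $k\in\Z$ and $I\subset[0,c_*\nu^{-1}]$.
Let $W=e^{\mu t}w$, with $w$ slow and $0\le\mu\le\gamma\lambda_k$. Let $U(t,v)$ be any real
function with $\|U\|_{L^\infty(I;H^2)}\le\gamma\nu^{1/3}$. If $f$ is a function on mode $k$
with $Wf\in\cE(I)$, then
\[
\|Wf\|_{X_k}\lesssim\|Wf(t_0)\|+\|W\cL f+ikUWf\|_{X_k'} .
\]
\end{proposition}

The proof is in Section \ref{sec:linear}; the constants will be chosen so that Lemma
\ref{lem:coef} also holds. With these constants, a number $\delta\le\gamma$ to be fixed in
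Section \ref{sec:short}, and an integer $N\ge1$, set
\[
\Lambda=(K^2+k^2+\eta^2)^{1/2},\qquad \mu_k=\delta\nu^{1/3}\min(|k|,N)^{2/3},\qquad
A=e^{\mu_kt}\Lambda^s,\qquad g=A\Omega .
\]
For each $k$ the weights $\Lambda^s$ and $\Lambda^{s-1}$ are slow. The cutoff $N$ only makes
the norms finite, and no constant will depend on it.

On bounded time intervals the system for $(\Omega,U)$ is semilinear and uniformly parabolic.
It has a unique local solution with $g\in\cE$ and $U\in C_tH^s$, which continues while
$\|\Omega\|_{H^s}+\|U\|$ stays bounded. For $t_*\le c_*\nu^{-1}$ in its lifespan, put
$\tau=\min(t_*,T)$ and
\begin{align*}
S^2&=\sup_{[0,\tau]}\|g\|^2
+\int_0^\tau\Big(\nu\|pg\|^2+\big\||\p_z|^{1/2}p^{-1}g_{\neq}\big\|^2\Big)dt,\\
E=E(t_*)&=S+\|g\|_{X([\tau,t_*])}+\sup_{[0,t_*]}\|U\|_{H^s}.
\end{align*}
Then $E$ is continuous in $t_*$. The bootstrap hypothesis is
\begin{equation}\label{boot}
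E\le\gamma\nu^{1/3}.
\end{equation}

\begin{proposition}[Short time]\label{pro:short}
If $\delta$ is small in terms of $b$ and \eqref{boot} holds, then
\[
S^2\lesssim\|g(0)\|^2+\nu^{-1/3}E^3 .
\]
\end{proposition}

\begin{proposition}[Long time]\label{pro:long}
If $t_*>T$ and \eqref{boot} holds, then
\[
\|g\|_{X([T,t_*])}\lesssim\|g(T)\|+\nu^{-1/3}E^2 .
\]
\end{proposition}

\section{Preliminaries}

\subsection{Properties of the Norm}

\begin{lemma}\label{lem:X}
Let $h$ be a function on mode $k$. For $r\ge\lb k\rb$ and $\ell\neq0$,
\begin{equation}\label{line}
\int_I\!\int_\R P_r(\eta-\ell t)|\wh h(t,\eta)|^2\,d\eta\,dt\le|\ell|^{-1}\|h\|_{X_k}^2 .
\end{equation}
Moreover,
\begin{gather}
\|h\|_{\infty,2}+\nu^{1/2}\|ph\|_{2,2}+\|kp^{-1}h\|_{2,2}
+\big(\lambda_k^{1/2}+\nu^{1/4}|k|^{1/2}\big)\|h\|_{2,2}\lesssim\|h\|_{X_k},\label{Xbds}\\
\|F\|_{X_k'}\lesssim\min\big\{\|F\|_{1,2},\ \nu^{-1/2}\|p^{-1}F\|_{2,2},\
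|k|^{-1}\|pF\|_{2,2},\ \lambda_k^{-1/2}\|F\|_{2,2}\big\}.\label{dual}
\end{gather}
For $k=0$, only the first two terms are kept in each of \eqref{Xbds} and \eqref{dual}.
\end{lemma}

\begin{proof}
Since $P_r=P_{r-\lb k\rb}*P_{\lb k\rb}$, with $P_0$ the Dirac mass, the inner integral in
\eqref{line} is at most $(P_{r-\lb k\rb}*h^\sharp)(\ell t)$. Integration over $t\in\R$ gives
\eqref{line}.

The first two bounds in \eqref{Xbds} are immediate. The third is \eqref{line} with $\ell=k$
and $r=\lb k\rb$. If $\lambda_k\ge1$, then $\lambda_k\le\lambda_k^3=\nu k^2\le\nu p^2$. If
$0<\lambda_k<1$, take $r=2|k|/\lambda_k$. Considering $|\eta-kt|\le r$ and $|\eta-kt|>r$
separately, we find
\[
\lambda_k\le4\pi|k|P_r(\eta-kt)+\nu p^2 .
\]
In both cases $\lambda_k\|h\|_{2,2}^2\lesssim\|h\|_{X_k}^2$. Finally,
$\nu^{1/2}|k|=\lambda_k^{3/2}\le\lambda_k+\nu k^2$. This proves \eqref{Xbds}, and
\eqref{dual} follows by the Cauchy-Schwarz inequality.
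\end{proof}

\subsection{Coefficients and Elliptic Bounds}

For an operator $Z$ on a fixed mode, write $Z^w=wZw^{-1}$.

\begin{lemma}\label{lem:coef}
For each sufficiently small $\gamma\le\sigma_0^2/2$ there are $c_*=c_*(b,\gamma)\le\gamma^2$
and $K=K(b,\gamma,s)$ such that the following holds for $\nu t\le c_*$, slow $w$ and
$a\in\{B,B^{-1},B^2,\beta\}$. We have $\|a^w-a_0\|_{L^2\to L^2}\le\gamma$, and for $k\ne0$,
\[
\|a^w-a_0\|_{H_L^{\pm1}\to H_L^{\pm1}}\lesssim\gamma,\qquad
\|\Delta_{B_0}^{-1}\|_{H_L^{-1}\to H_L^1}\lesssim1,\qquad
\|(\Delta_B^{-1})^w-\Delta_{B_0}^{-1}\|_{H_L^{-1}\to H_L^1}\lesssim\gamma .
\]
\end{lemma}

\begin{proof}
By \eqref{slow},
$|w(\eta)/w(\eta')-1|\le C_sK^{-1}|\eta-\eta'|\lb\eta-\eta'\rb^s$. For $a\in C_c^\infty$,
Young's inequality therefore gives
\[
\|a^w-a\|_{L^2\to L^2}\le C_sK^{-1}\|\lb\xi\rb^s\wh{\p_va}\|_{L^1}
\le C_sK^{-1}\|\p_va\|_{H^{s+1}} .
\]
The outer inequality extends to our coefficients and their derivatives. Indeed, if $\varphi$
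is a smooth cutoff equal to $1$ near $0$, then $\p_v(a\varphi(\cdot/n))\to\p_va$ in
$H^{s+1}$. By \eqref{coef}, the operators $Z=a^w-a_0$ and $[D,Z]=(\p_va)^w-\p_va_0$ thus
have norm at most $C_sK^{-1}+Cc_*$ on $L^2$. We choose $c_*$ and $K$ to make this at most
$\gamma$. For $k\neq0$ it follows that $Z$ and $Z^*$ have norm $O(\gamma)$ on $H_L^1$, and
duality gives the bound on $H_L^{-1}$.

The operator $-B_0^{-1}\Delta_{B_0}=-DB_0D+k^2B_0^{-1}$ is coercive on $H^1_L$, so the
Lax-Milgram theorem bounds $\Delta_{B_0}^{-1}$. The difference
\[
(\Delta_B)^w-\Delta_{B_0}=(B^w-B_0)DB^wD+B_0D(B^w-B_0)D
\]
is $O(\gamma)$ from $H_L^1$ to $H_L^{-1}$, so a Neumann series inverts $(\Delta_B)^w$. Since
$\inf w>0$, uniqueness in $H_L^1$ identifies the inverse with $(\Delta_B^{-1})^w$.
\end{proof}

In particular $\|pw\Psi_k\|+\|pwa\Psi_k\|\lesssim\|p^{-1}w\Omega_k\|$ for $k\ne0$. We use
this with $w=\Lambda^s$ and $w=\Lambda^{s-1}$, together with the inequality
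\begin{equation}\label{orr}
|k|\lb t\rb\le3p\lb\eta\rb\qquad(k\ne0),
\end{equation}
and obtain
\begin{align}
\|A\nabla_L\Psi\|+\|AV\|&\lesssim\|p^{-1}g_{\neq}\|,\label{V1}\\
\|\p_zAV\|+\|pAV^v\|&\lesssim\|\p_zp^{-1}g_{\neq}\|\le\|g\|,\label{V2}\\
\|\Lambda^{-1}\p_zAV\|&\lesssim\lb t\rb^{-1}\|g\|.\label{V3}
\end{align}

\subsection{Product Estimates}

Let
\[
\Gamma=\frac1{\lb\ell\rb}\Big(\frac1{\lb\xi\rb}+\frac1{\lb\zeta\rb}\Big),\qquad
\chi=\exp\big(-\tfrac13\delta\nu^{1/3}t\,\one_{\ell m\ne0}\big).
\]

\begin{lemma}\label{lem:prod}
We have $|\mu_k-\mu_m|\le\mu_\ell$ and
\begin{align}
A(\bk)&\lesssim\chi A(\bl)A(\bm)\big(\lb\bl\rb^{-2}+\lb\bm\rb^{-2}\big),\label{A1}\\
e^{\mu_kt}|\Lambda^s(\bk)-\Lambda^s(\bm)||\bm|&\lesssim\lb\ell\rb\Gamma A(\bl)A(\bm).
\label{A2}
\end{align}
If $\mathcal K$ is one of the kernels $\Gamma$, $\lb\bl\rb^{-4/3}$, $\lb\bm\rb^{-4/3}$, then
\begin{equation}\label{tri}
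\iint\mathcal K\,|f_1(\bl)f_2(\bm)f_3(\bk)|\,d\bl\,d\bm\lesssim\|f_1\|\|f_2\|\|f_3\| .
\end{equation}
In particular, $\|A(f_1f_2)\|\lesssim\|Af_1\|\|Af_2\|$.
\end{lemma}

\begin{proof}
For $x\ge y\ge1$, concavity gives
$(x+y)^{2/3}\le x^{2/3}+\frac23y^{2/3}\le x^{2/3}+y^{2/3}-\frac13$. Hence
$e^{\mu_kt}\le\chi e^{(\mu_\ell+\mu_m)t}$, and since $\mu$ is even,
$|\mu_k-\mu_m|\le\mu_\ell$. As $s\ge2$, the bounds \eqref{A1} and \eqref{A2} now follow from
\[
\Lambda^s(\bk)\lesssim\Lambda^s(\bl)+\Lambda^s(\bm),\qquad
|\Lambda^s(\bk)-\Lambda^s(\bm)|\lesssim|\bl|\big(\Lambda^{s-1}(\bl)+\Lambda^{s-1}(\bm)\big).
\]
For fixed $\bk$, each kernel is square integrable in $\bl$, uniformly in $\bk$. The
Cauchy-Schwarz inequality gives \eqref{tri}.
\end{proof}

\section{Estimates for the Nonlinear Equation}

\subsection{Proof of Proposition \ref{pro:long}}

Let $I=[T,t_*]$. We apply Proposition \ref{pro:lin} to each mode of \eqref{profile}, with
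$W=A$, and sum the squares:
\[
\|g\|_X\lesssim\|g(T)\|+\|[A,U]\p_z\Omega\|_{X'}+\|A(V\cdot\nabla_L\Omega)\|_{X'} .
\]
The commutator has no zero mode, and \eqref{A2} with $\ell=0$ and \eqref{tri} bound its
$L^2$ norm by $C\|U\|_{H^s}\|g_{\neq}\|$. Since $\lambda_k\ge\nu^{1/3}$ for $k\ne0$, Lemma
\ref{lem:X} bounds its $X'$ norm by $C\nu^{-1/3}E^2$.

For the last term, fix $h$ with $\|h\|_X\le1$, and let $f_1=|\wh{\p_zAV^z}|$ and
$f_2=|\wh{pAV^v}|$. These are supported in $\ell\neq0$. By \eqref{V2}, \eqref{V3} and
\eqref{Xbds},
\[
\|f_1\|_{2,2}+\|f_2\|_{2,2}\lesssim E,\qquad
\|\lb\bl\rb^{-1}f_1\|_{\infty,2}\lesssim T^{-1}E .
\]
By \eqref{A1}, it suffices to bound
\[
J=\int_I\iint\chi\Big(\frac{|m|}{|\ell|}f_1(\bl)+\frac{p(\bm)}{p(\bl)}f_2(\bl)\Big)
\Big(\frac1{\lb\bl\rb^2}+\frac1{\lb\bm\rb^2}\Big)|\wh g(\bm)||\wh h(\bk)|\,d\bl\,d\bm\,dt .
\]
We have $|m|\lesssim|\ell|\one_{m\ne0}+|mk|^{1/2}$, because $|m|\ge2|\ell|$ forces
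$|k|\ge|m|/2$. We also have $\chi p(\bm)\lesssim\nu^{-1/3}\lb\bm\rb$, because
$p(\bm)\le(1+t\one_{m\neq0})\lb\bm\rb$. These inequalities and \eqref{orr} give, for
$t\ge T$ and $\ell\ne0$,
\begin{align*}
\frac{|m|}{|\ell|}\Big(\frac1{\lb\bl\rb^2}+\frac1{\lb\bm\rb^2}\Big)
&\lesssim\one_{m\ne0}\Gamma+\frac{|mk|^{1/2}}{\lb\bl\rb}\Gamma,\\
\chi\frac{p(\bm)}{p(\bl)}\Big(\frac1{\lb\bl\rb^2}+\frac1{\lb\bm\rb^2}\Big)
&\lesssim\frac{p(\bm)}{T}\Gamma+\frac{\nu^{-1/3}}{p(\bl)\lb\bm\rb}.
\end{align*}
Denote the four resulting contributions to $J$ by $J_1,\dots,J_4$. By \eqref{tri} and
\eqref{Xbds},
\begin{align*}
J_1&\lesssim\|f_1\|_{2,2}\|g_{\neq}\|_{2,2}\|h\|_{\infty,2}\lesssim\nu^{-1/6}E^2,\\
J_2&\lesssim\|\lb\bl\rb^{-1}f_1\|_{\infty,2}\big\||\p_z|^{1/2}g\big\|_{2,2}
\big\||\p_z|^{1/2}h\big\|_{2,2}\lesssim T^{-1}\nu^{-1/2}E^2,\\
J_3&\lesssim T^{-1}\|f_2\|_{2,2}\|pg\|_{2,2}\|h\|_{\infty,2}\lesssim T^{-1}\nu^{-1/2}E^2,
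\end{align*}
and $T^{-1}\nu^{-1/2}=\nu^{-1/3}$.

The term $J_4$ contains the echoes. As in \cite{WZ23}, we apply Cauchy-Schwarz in all
variables and integrate in $\xi$, which convolves two Poisson kernels:
\begin{align*}
J_4^2&\lesssim\nu^{-2/3}\|f_2\|_{2,2}^2\|g\|_{\infty,2}^2
\sum_k\sum_{\ell\ne0}\int_I\iint
\frac{|\wh h(k,\eta)|^2\,d\xi\,d\eta\,dt}
{(\ell^2+(\xi-\ell t)^2)(\lb k-\ell\rb^2+(\eta-\xi)^2)}\\
&\lesssim\nu^{-2/3}E^4\sum_k\sum_{\ell\ne0}\frac1{|\ell|}
\int_I\!\int P_{|\ell|+\lb k-\ell\rb}(\eta-\ell t)|\wh h(k,\eta)|^2\,d\eta\,dt .
\end{align*}
Since $|\ell|+\lb k-\ell\rb\ge\lb k\rb$, estimate \eqref{line} bounds the last double sum by
$\sum_{\ell\ne0}\ell^{-2}\|h\|_X^2$. Hence $J\lesssim\nu^{-1/3}E^2$. \qed

\subsection{Proof of Proposition \ref{pro:short}}\label{sec:short}

Here $t\le\tau\le T$. We begin with the multiplier that pays for the exponential weight. Let
\[
\alpha(k)=k+\sgn(k)\min\{T|k|,T^2|k|^{1/3}\},\qquad
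\Theta(t,\bk)=\frac{\alpha(k)(\eta-kt)}{\alpha(k)^2+(\eta-kt)^2},
\]
with $\Theta=0$ for $k=0$.

\begin{lemma}\label{lem:Theta}
For $0\le t\le T$ we have $|\Theta|\le1/2$ and
\[
\p_t\Theta+\tfrac12\lambda_k\le3\nu p^2+2T^{-1},\qquad
|\Theta(\bk)-\Theta(\bm)|\,p(\bm)\lesssim T|\bl| .
\]
\end{lemma}

\begin{proof}
For $k\ne0$ and $\sigma=(\eta-kt)/\alpha$, we have
$-\p_t\Theta=(k/\alpha)(1-\sigma^2)(1+\sigma^2)^{-2}$. If $|k|\le T^{3/2}$, then $k/\alpha$
and $\lambda_k$ are at most $T^{-1}$. Otherwise $k/\alpha=\lambda_k/(1+\lambda_k)$ and
$k/\alpha^3\le\nu$. Since $(1-\sigma^2)(1+\sigma^2)^{-2}\ge1-3\sigma^2$, we then get
\[
-\p_t\Theta\ge\frac{\lambda_k}{1+\lambda_k}-3\nu(\eta-kt)^2
\ge\frac{\lambda_k}2-\lambda_k^3-3\nu(\eta-kt)^2\ge\frac{\lambda_k}2-3\nu p^2 .
\]
Next, $\phi(x)=x_1x_2/|x|^2$ is bounded and $|\nabla\phi(x)|\lesssim|x|^{-1}$, so
$|\phi(x)-\phi(x')||x'|\lesssim|x-x'|$. Take $x=(\alpha(k),\eta-kt)$ and
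$x'=(\alpha(m),\zeta-mt)$. Then $|x'|\ge p(\bm)$, and $|x-x'|\lesssim T|\bl|$ because
$\alpha$ has Lipschitz constant $1+T$.
\end{proof}

\noindent\textbf{Step 1: the velocity.}
Let $I=[0,t]$ and $Q(t)=\||\p_z|^{1/2}p^{-1}g_{\neq}\|_{2,2}$. For $1\le|k|\le T$, put
\[
\varpi=|k|^{-1/2}\lb\eta/(KkT)\rb^{-1},
\]
and put $\varpi=0$ for the other $k$. On $I$ we have $|k|\varpi\le T^{1/2}$ and
$p\varpi\lesssim T^{3/2}$. For $1\le|k|\le T$ the weight $\varpi\Lambda^s$ is slow. Write
\eqref{profile} as
\[
-\cL\Omega=\p_z(U\Omega)+B\,\nabla_L\cdot\big(\Omega\,(-D\Psi,\p_z\Psi)\big),
\]
and apply Proposition \ref{pro:lin} with $W=\varpi A$ and with $0$ in place of $U$. We
measure the forcing in $L^1_tL^2$ and remove the factor $B$ by Lemma \ref{lem:coef}. After
summing in $k$, Lemma \ref{lem:prod} and \eqref{V1} give
\begin{align*}
\|\p_zp^{-1}\varpi g\|_{2,2}
&\lesssim\|g(0)\|+T^{1/2}\|A(U\Omega)\|_{1,2}+T^{3/2}\|A(\Omega\nabla_L\Psi)\|_{1,2}\\
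&\lesssim\|g(0)\|+T^{3/2}E^2+T^2\|g\|_{\infty,2}\|p^{-1}g_{\neq}\|_{2,2}
\lesssim\|g(0)\|+T^2E^2 .
\end{align*}
If $1\le|k|\le T$ and $|\eta|\le2|k|T$, then $|k|^{1/2}\lesssim|k|\varpi$. At all other
frequencies with $k\ne0$ we have $|k|p^{-2}\le T^{-1}$. Therefore
\begin{equation}\label{Q}
Q(t)^2\lesssim\|g(0)\|^2+T^4E^4+T^{-1}\int_0^t\|g\|^2 .
\end{equation}

\noindent\textbf{Step 2: the energy.}
Let $M=1+\kappa\Theta$ with $\kappa\in(0,1)$, and let $\wt V=(U,0)+V$. Since
$B^2D^2=DB^2D-2\beta D$, we have, with $w=\Lambda^s$,
\[
\p_tg=\mu_kg+\nu\big(\p_z^2+D(B^2)^wD-2\beta^wD\big)g+A(\beta\p_z\Psi)
-A(\wt V\cdot\nabla_L\Omega).
\]
We pair this with $M^2g$. If $\delta\le\kappa/4$, Lemma \ref{lem:Theta} gives
\[
M\p_tM+\mu_kM^2\le\kappa M(\p_t\Theta+\tfrac12\lambda_k)\le C\kappa(\nu p^2+T^{-1}).
\]
By Lemma \ref{lem:coef}, the viscous terms contribute at most
\[
-(\sigma_0^2-\gamma-C\kappa)\nu\|pg\|^2+C\nu\|pg\|\|g\|,
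\]
and the nonlocal term contributes at most
\[
C\sum_{k\ne0}|k|\,\|pA(\beta\Psi_k)\|\|p^{-1}g_k\|
\le C\big\||\p_z|^{1/2}p^{-1}g_{\neq}\big\|^2 .
\]
These constants depend only on $b$. We fix $\kappa$ small in terms of $b$, and then set
$\delta=\min(\gamma,\kappa/4)$. With $W=MA$, and using $\nu\le T^{-1}$, we obtain
\begin{equation}\label{energy}
\frac d{dt}\|Mg\|^2+\frac{\sigma_0^2}2\nu\|pg\|^2
\le CT^{-1}\|g\|^2+C\big\||\p_z|^{1/2}p^{-1}g_{\neq}\big\|^2
-2\re\lb W(\wt V\cdot\nabla_L\Omega),W\Omega\rb .
\end{equation}

\noindent\textbf{Step 3: the transport term.}
The divergence $\nabla_L\cdot\wt V=(\p_vB)\p_z\Psi$ is bounded in $L^\infty$ by $C\|g\|$,
thanks to \eqref{V1}. Integration by parts gives
$|\re\lb\wt V\cdot\nabla_LW\Omega,W\Omega\rb|\lesssim E^3$.

To estimate the commutator, change the factors $\Lambda^s$, $M$ and $e^{\mu_kt}$ from $\bk$
to $\bm$ one at a time. For the first use \eqref{A2} and $p(\bm)\lesssim T|\bm|$. For the
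second use Lemma \ref{lem:Theta}. For the third use
\[
|e^{\mu_kt}-e^{\mu_mt}|\le\mu_\ell t\,e^{(\mu_\ell+\mu_m)t},\qquad
\mu_\ell t\le T^{-1}|\ell|^{2/3}.
\]
The result is
\[
|W(\bk)-W(\bm)|\,p(\bm)\lesssim A(\bl)A(\bm)
\Big(T\lb\ell\rb\Gamma+T^{-1}\one_{\ell\ne0}\lb\bl\rb^{-4/3}p(\bm)\Big).
\]
By \eqref{tri}, \eqref{V1} and \eqref{V2},
\[
\|[W,\wt V]\cdot\nabla_L\Omega\|
\lesssim T\|\lb\p_z\rb A\wt V\|\|g\|+T^{-1}\|AV\|\|pg\|
\lesssim TE^2+T^{-1}\|p^{-1}g_{\neq}\|\|pg\| .
\]
The integral of the right side over $[0,\tau]$ is at most
$C(T^2+T^{-1}\nu^{-1/2})E^2=2CT^2E^2$. So the last term of \eqref{energy} contributes
$O(T^2E^3)$ after integration.

We now integrate \eqref{energy} and use \eqref{Q}. Since $T^2E\le1$ by \eqref{boot},
\[
\|g(t)\|^2+\nu\int_0^t\|pg\|^2+Q(t)^2\lesssim\|g(0)\|^2+T^2E^3+T^{-1}\int_0^t\|g\|^2 .
\]
The interval has length at most $T$, so Gr\"onwall's inequality completes the proof. \qed

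\subsection{The Mean Velocity and the Proof of Theorem \ref{main}}

By \eqref{Xbds} and the definition of $E$,
\begin{equation}\label{Econtrols}
\sup_{[0,t_*]}\|g\|^2+\int_0^{t_*}\|p^{-1}g_{\neq}\|^2\,dt\lesssim E^2 .
\end{equation}
On functions independent of $x$ we have $\p_y=B\p_v$. By \eqref{V1}, the right side of the
heat equation in \eqref{vort} therefore has $L^2$ norm at most
$C\|V^z\p_z\Psi\|_{H^1}\lesssim\|p^{-1}g_{\neq}\|^2$. Duhamel's formula and the relation
$\p_vU=-B^{-1}\po\Omega$ give
\begin{equation}\label{Ubd}
\|U(t)\|_{H^s}\lesssim\|\po u^1_{\rm in}\|+E^2+\|g(t)\|,\qquad t\le t_* .
\end{equation}

We have $\|g(0)\|+E(0)\lesssim\epsilon\nu^{1/3}$. As long as \eqref{boot} holds, Propositions
\ref{pro:short} and \ref{pro:long} and \eqref{Ubd}, applied in this order, yield
\[
E\le C_1\big(\epsilon\nu^{1/3}+\nu^{-1/6}E^{3/2}\big).
\]
(If $t_*\le T$, the $X$ norm in $E$ is just $\|g(t_*)\|\le S$.) We may assume
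$E(0)\le C_1\epsilon\nu^{1/3}$. For $\epsilon_0$ small in terms of $C_1$ and $\gamma$,
continuity shows that $E\le2C_1\epsilon\nu^{1/3}$ and that the solution exists up to
$c_*\nu^{-1}$. The three conclusions of the theorem follow from \eqref{Econtrols},
\eqref{V1} and the bound on $U$, on letting $N\to\infty$. \qed

\section{Analysis of the Linear Equation}\label{sec:linear}

We fix a mode $k$ and write $\cH=\p_t-\nu(DB_0^2D-k^2)$.

\subsection{The Diffusion Equation}

\begin{lemma}\label{lem:heat}
Let $U$ be real with $\|U\|_{L^\infty(I;H^2)}\le\gamma\nu^{1/3}$, where $\gamma$ is small.
For $g\in\cE(I)$,
\[
\|g\|_{X_k}\lesssim\|g(t_0)\|+\|(\cH+ikU)g\|_{X_k'} .
\]
\end{lemma}

\begin{proof}
Let $F=(\cH+ikU)g$. The energy identity gives
\[
\nu\|pg\|_{2,2}^2\lesssim\|g(t_0)\|^2+\|F\|_{X_k'}\|g\|_{X_k} .
\]
Put $P=P_{\lb k\rb}$ and $e(t)=P*|\wh g(t)|^2$. Then
\[
\int g^\sharp\le\|g(t_0)\|^2+\int_I\|\p_te\|_{L^1}\,dt,\qquad
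\p_te=2P*\re\big(\p_t\wh g\;\overline{\wh g}\big).
\]
The forcing and the diffusion contribute at most $2\int|\wh F||\wh g|\,d\eta+C\nu\|pg\|^2$ to
$\|\p_te\|_{L^1}$. Since $U$ is real, its contribution to $\p_te(\rho)$ is a constant
multiple of
\[
k\iint\big(P(\rho-\eta)-P(\rho-\eta')\big)\wh U(\eta-\eta')\,\wh g(\eta')\,
\overline{\wh g(\eta)}\,d\eta\,d\eta' .
\]
Because $|k|\|P'\|_{L^1}\le1$, this has $L^1_\rho$ norm at most
$\one_{k\ne0}\|\xi\wh U\|_{L^1}\|g\|^2\lesssim\gamma\lambda_k\|g\|^2$. Using \eqref{Xbds}, we
conclude that
\[
\|g\|_{X_k}^2\lesssim\|g(t_0)\|^2+\|F\|_{X_k'}\|g\|_{X_k}+\gamma\|g\|_{X_k}^2 .\qedhere
\]
\end{proof}

\subsection{The Orr-Sommerfeld Equation}

Let $k\ge1$ and $G_k=((B_0\p_v)^2-k^2)^{-1}$. Let $H^{\pm1}_k$ denote $H_L^{\pm1}$ at $t=0$,
so that $G_k:H_k^{-1}\to H_k^1$ is uniformly bounded. The Cauchy-Schwarz inequality and
$\int(k^2+\xi^2)^{-1}d\xi=\pi/k$ give
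\begin{equation}\label{emb}
\|\wh f\|_{L^1}\lesssim k^{-1/2}\|f\|_{H^1_k},\qquad
\|f\|_{H_k^{-1}}\lesssim k^{-1/2}\|\wh f\|_{L^\infty}.
\end{equation}

\begin{lemma}\label{lem:OS}
There is $\nu_0>0$ such that, if $k\ge1$, $0<\varepsilon<\nu_0$, $\im c\ge0$, and
$\theta,\rho\in H^1(\R)$ satisfy
\begin{equation}\label{OS}
(v-c)\theta+i\varepsilon(B_0^2\theta')'-\beta_0G_k\theta=\rho,
\end{equation}
then $\|\wh\theta\|_{L^\infty}\lesssim\|\wh\rho\|_{L^1}$. In particular,
$\|\theta\|_{H_k^{-1}}\lesssim\|\rho\|_{H^1_k}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: an identity.} Let $h=\rho+\beta_0G_k\theta$. The Fourier transform of
\eqref{OS} reads
$i\p_\xi\wh\theta=c\wh\theta+\varepsilon\xi\,\wh{B_0^2\theta'}+\wh h$. Hence
$\wh\theta\in H^1_{\rm loc}$ and
\begin{equation}\label{ode}
\tfrac12\p_\xi|\wh\theta|^2=(\im c)|\wh\theta|^2
+\varepsilon\re\big(\wh{B_0^2\theta'}\;\overline{\wh{\theta'}}\big)
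+\im\big(\wh h\,\overline{\wh\theta}\big).
\end{equation}
The right side and $|\wh\theta|^2$ are integrable, so $\wh\theta$ vanishes at $\pm\infty$.
Integrating over $\R$, and then over a half line, we obtain
\begin{gather}
d:=(\im c)\|\theta\|^2+\varepsilon\|B_0\theta'\|^2=-\im\lb h,\theta\rb,\label{diss}\\
|\wh\theta(\xi)|^2\le Cd+2\int_{|\xi'|\ge|\xi|}|\wh h||\wh\theta|\,d\xi' .\label{tail}
\end{gather}
These two facts imply
\begin{equation}\label{free}
\|\wh\theta\|_{L^\infty}\lesssim\|\wh h\|_{L^1}.
\end{equation}

\noindent\textbf{Step 2: compactness.} Suppose the lemma fails. Then there are solutions
with $\varepsilon_n\to0$, $\|\wh\theta_n\|_{L^\infty}=1$ and $\|\wh\rho_n\|_{L^1}\to0$. By
\eqref{free} and \eqref{emb},
\[
1\lesssim\|\wh h_n\|_{L^1}\lesssim\|\wh\rho_n\|_{L^1}+k_n^{-1},
\]
so $k_n$ is bounded. Passing to a subsequence, we may assume that $k_n=k$ and that
$\wh\theta_n\to\wh\theta$ weak-$*$ in $L^\infty$. Then $G_k\theta_n$ converges weakly in
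$H^1$ to $\psi=G_k\theta$. Since $\beta_0$ has compact support, Rellich's theorem and the
bound $\|\wh f\|_{L^1}^2\lesssim\|f\|\|f\|_{H^1}$ show that $\wh h_n\to\wh h$ in $L^1$, where
$h=\beta_0\psi$. In particular $h\ne0$, so $\theta\ne0$.

The sequence $c_n$ is bounded, since otherwise dividing \eqref{OS} by $c_n$ and taking a
limit in distributions would give $\theta=0$. So we may assume $c_n\to c$, and then
\begin{equation}\label{ray}
(v-c)\theta=h=\beta_0G_k\theta .
\end{equation}
We claim that $\theta\in L^2$. This makes $\theta\circ b$ an eigenfunction of $L_k$, contrary
to Assumption \ref{assum}. If $c\notin\R$, the claim is clear from \eqref{ray}.

\noindent\textbf{Step 3: real $c$.} Write $\beta_0=\beta_*B_0^{-1}+(v-c)q$, where
$\beta_*=(B_0\beta_0)(c)$. Both $q$ and $(v-c)q$ are real and belong to $W^{1,\infty}$. Using
$\theta=B_0(B_0\psi')'-k^2\psi$ and \eqref{ray}, we compute the pairing of $H^{-1}$ with
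$H^1$:
\[
\lb\theta,h\rb=-\beta_*\int\big(B_0|\psi'|^2+k^2B_0^{-1}|\psi|^2\big)\,dv
+\int\beta_0q|\psi|^2\,dv .
\]
This is real. Since $\lb h_n,\theta_n\rb\to\lb h,\theta\rb$, identity \eqref{diss} shows that
$d_n\to0$. Passing to the limit in \eqref{tail}, we find
$|\wh\theta(\xi)|^2\le2\int_{|\xi'|\ge R}|\wh h|$ for almost every $|\xi|\ge R$. Thus
$\wh\theta$ vanishes at both ends of the line. By \eqref{ray},
$\p_\xi(e^{ic\xi}\wh\theta)=-ie^{ic\xi}\wh h$, so
\[
|\wh\theta(\xi)|\le\int_{|\xi'|\ge|\xi|}|\wh h|\,d\xi' .
\]
Hardy's inequality gives $\|\wh\theta\|\lesssim\|\xi\wh h\|<\infty$, which proves the claim.
The last assertion of the lemma follows from \eqref{emb}.
\end{proof}

\begin{lemma}\label{lem:frozen}
Let $k\ne0$, $\nu<\nu_0$ and $r\in L^2(I;H^1)$. If $g\in\cE(I)$ solves
\[
\cH g-ik\beta_0\Delta_{B_0}^{-1}g=ikr,\qquad g(t_0)=0,
\]
then $\|p^{-1}g\|_{2,2}\lesssim\|pr\|_{2,2}$.
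\end{lemma}

\begin{proof}
By complex conjugation we may take $k\ge1$. Extend $r$ by zero outside $I$, and extend $g$ as
a solution that vanishes for $t\le t_0$. Put $\theta=e^{-ikvt}g$ and $\rho=e^{-ikvt}r$; this
substitution turns the $H^{\pm1}_L$ norms into the $H_k^{\pm1}$ norms. Then
\[
\p_t\theta+ikv\theta-\nu(\p_vB_0^2\p_v-k^2)\theta=ik(\beta_0G_k\theta+\rho).
\]
The left side defines a contraction semigroup $\mathcal S(t)$ on $L^2$, and $\theta$ grows at
most exponentially. By the energy identity,
$\mathcal R(c)=ik\int_0^\infty e^{ikct}\mathcal S(t)\,dt$ is a holomorphic family of
operators from $L^2$ to $H^1$ for $\im c>0$. For large $\im c$, the Laplace transform
$\wt\theta(c)=\int e^{ikct}\theta\,dt$ satisfies
\[
\big(1-\mathcal R(c)\beta_0G_k\big)\wt\theta(c)=\mathcal R(c)\wt\rho(c).
\]
For any $\im c>0$, an $L^2$ solution of this equation lies in $H^1$ and solves \eqref{OS},
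with $\varepsilon=\nu/k$ and with $c+i\nu k$ in place of $c$. By Lemma \ref{lem:OS}, the
operator on the left is therefore injective. It is invertible by the Fredholm alternative,
because $\beta_0G_k$ is compact on $L^2$. So $\wt\theta$ extends holomorphically to
$\im c>0$, where $\|\wt\theta(c)\|_{H_k^{-1}}\lesssim\|\wt\rho(c)\|_{H_k^1}$. The
Paley-Wiener and Plancherel theorems give
$\|\theta\|_{L^2_tH_k^{-1}}\lesssim\|\rho\|_{L^2_tH_k^1}$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:lin}}\label{sec:linproof}

Let $\gamma$ be small. Take $c_*$ and $K$ from Lemma \ref{lem:coef}, and $\nu_0$ from Lemma
\ref{lem:OS}. Put $g=Wf$ and $F=W\cL f+ikUg$. Then
\begin{equation}\label{conj}
(\cH+ikU)g=ik\beta_0\Delta_{B_0}^{-1}g+F+R,
\end{equation}
where
\[
R=\mu g+\nu D\big((B^2)^w-B_0^2\big)Dg-2\nu\beta^wDg
+ik\big(\beta^w(\Delta_B^{-1})^w-\beta_0\Delta_{B_0}^{-1}\big)g .
\]
The nonlocal terms are absent when $k=0$. We estimate the four terms of $R$ by the fourth,
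second, first and third bounds in \eqref{dual}, respectively. Lemma \ref{lem:coef},
\eqref{Xbds} and $\nu|I|\le c_*\le\gamma^2$ give
\[
\|R\|_{X_k'}\lesssim\gamma\lambda_k^{1/2}\|g\|_{2,2}+\gamma\nu^{1/2}\|pg\|_{2,2}
+\nu|I|^{1/2}\|pg\|_{2,2}+\gamma\|kp^{-1}g\|_{2,2}\lesssim\gamma\|g\|_{X_k}.
\]

For $k\ne0$ it remains to bound the nonlocal term in \eqref{conj}. Write $g=g_1+g_2$, where
$\cH g_2=ik\beta_0\Delta_{B_0}^{-1}g$ and $g_2(t_0)=0$. Lemma \ref{lem:frozen}, with
$r=\beta_0\Delta_{B_0}^{-1}g_1$, gives $\|p^{-1}g_2\|_{2,2}\lesssim\|p^{-1}g_1\|_{2,2}$. Also
$\cH g_1=F+R-ikUg$ and $g_1(t_0)=g(t_0)$. By Lemma \ref{lem:X}, and by Lemma \ref{lem:heat}
with zero potential,
\begin{align*}
\|k\beta_0\Delta_{B_0}^{-1}g\|_{X_k'}
&\lesssim\|p^{-1}g\|_{2,2}\lesssim\|p^{-1}g_1\|_{2,2}\lesssim|k|^{-1}\|g_1\|_{X_k}\\
&\lesssim\|g(t_0)\|+\|F+R\|_{X_k'}+\|Ug\|_{X_k'} .
\end{align*}
The factor $|k|^{-1}$ has cancelled the derivative in $ikUg$, and
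\[
\|Ug\|_{X_k'}\lesssim\lambda_k^{-1}\|U\|_{L^\infty_{t,v}}\|g\|_{X_k}\lesssim\gamma\|g\|_{X_k}.
\]
Applying Lemma \ref{lem:heat} to \eqref{conj}, we obtain, for every $k$,
\[
\|g\|_{X_k}\lesssim\|g(t_0)\|+\|F\|_{X_k'}+\gamma\|g\|_{X_k} .
\]
The implicit constant depends only on $b$. We fix $\gamma$ small enough to absorb the last
term. \qed

\end{document}
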